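\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{A short proof of Koszulity with respect to standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem*{defin2}{Definition}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D^b}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\gsh}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
By a theorem of Madsen, a standard Koszul algebra with a suitable height function can be regraded so that it becomes Koszul with respect to $\Delta$. We deduce this from the orthogonality of standard and costandard modules by one short induction. The argument extends to algebras without a duality. We also obtain the resulting derived equivalence directly from the projective resolution of $\Delta$.
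\end{abstract}

\maketitle

\section*{Introduction}

Let $\L$ be a graded quasi-hereditary algebra and let $\Delta$ be the sum of its standard modules. Following a suggestion of Ovsienko, Drozd and Mazorchuk \cite{DM} found conditions under which the graded derived category of $\L$ is described by the extensions between standard modules. Madsen explained this as a case of generalized Koszul duality \cite{GRS}, first for multiplicity free blocks of category $\mathcal O$ \cite{Mad1} and then in the following generality \cite[Theorem 4.1]{Mad2}.

\begin{thm2}[Madsen]
If a standard Koszul algebra $\L$ has a height function satisfying {\rm (H)}, then $\L$ with the $\Delta$-grading is Koszul with respect to $\L_{[0]} \simeq \Delta$.
\end{thm2}

The only earlier proof known to us is the one in \cite{Mad2}. It uses that $\L$ is generated in degree one, which comes from the Koszulity theorem of \cite{ADL}. It then compares the heights at the two ends of each arrow, builds the new grading from the arrows, and identifies $\L_{[0]}$ by induction on path length. Finally it locates the summands in the resolution of $\Delta$ by two opposite inequalities, one of which is quoted from elsewhere.

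We need none of these steps, because we regrade the resolution before knowing anything about the new grading on $\L$. One induction (Lemma \ref{key}) shows that regrading does not move the generators of the resolution. The regraded resolution then gives everything: its first two terms show that the new degrees are non-negative integers and that $\L_{[0]} \simeq \Delta$, and its linearity shows that $\Delta$ is graded self-orthogonal.

The formula for the $\Delta$-grading and the passage from linearity to self-orthogonality are Madsen's. For standard Koszul algebras the conclusion of Lemma \ref{key} is part of \cite[Proposition 3.4(a)]{Mad2}, and in \cite{DM} it is part of hypothesis (III). Testing against costandard modules and inducting along the order is a familiar device, see for instance \cite{CPS2}. What we add is that this device gives the degree formula outright, with no Koszul hypothesis, and that the properties of the grading follow from the formula.

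Sections 1 and 2 contain definitions and standard facts. In section 3 we prove the lemma and define the $\Delta$-grading. In section 4 we prove the theorem, and then deduce the Koszul duality between $\L$ and $[\Ext^\ast_\L(\Delta,\Delta)]^{\op}$ without appeal to the general duality theorems of \cite{Mad1}.

\section{Graded quasi-hereditary algebras}

Throughout, $\Bbbk$ is a field and $\L=\bigoplus_{l \geq 0} \L_l$ is a finite dimensional graded $\Bbbk$-algebra with $\L_0=\Bbbk e_1 \times \cdots \times \Bbbk e_r$. We write $\gr \L$ for the category of finitely generated graded left modules, with shifts $(M \gsh v)_l=M_{l-v}$, and we put $D=\Hom_\Bbbk(-,\Bbbk)$. For $M,N$ in $\gr \L$ we have $\Ext^n_\L(M,N)=\bigoplus_v \Ext^n_{\gr \L}(M,N \gsh v)$.

Let $S_i$ be the simple top of $P_i=\L e_i$, placed in degree $0$. Among modules with composition factors in $\{S_1,\ldots,S_i\}$, the \emph{standard module} $\Delta_i$ is the largest quotient of $P_i$, and the \emph{costandard module} $\nabla_i$ is the largest submodule of the injective hull of $S_i$. The maps $\Delta_i \twoheadrightarrow S_i \hookrightarrow \nabla_i$ have degree $0$. Put $\Delta=\bigoplus_i \Delta_i$.

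We assume that $\L$ is \emph{quasi-hereditary}: it is filtered by standard modules, and each $\End_\L(\Delta_i)$ is a division ring. We use the following basic facts \cite{CPS1} \cite{DR}.
\begin{itemize}
\item[(Q1)] The composition factors of $\operatorname{rad} \Delta_i$ and of $\nabla_i/S_i$ are shifts of modules $S_a$ with $a<i$.
\item[(Q2)] $\Ext^\ast_{\gr \L}(\Delta_j,\nabla_i \gsh v)=0$ unless $(i,v)=(j,0)$.
\item[(Q3)] $\gldim \L<\infty$. Also $\Ext^\ast_\L(\Delta_j,\Delta_i)$ is $0$ for $j>i$ and $\Bbbk$ for $j=i$.
\end{itemize}
Here (Q2) is the usual orthogonality: the ungraded space $\Ext^\ast_\L(\Delta_j,\nabla_i)$ is zero for $i \neq j$, and for $i=j$ it is spanned by the map $\Delta_i \to S_i \to \nabla_i$.

A finite dimensional algebra $A$ with orthogonal idempotents $e_1,\ldots,e_r$ of sum $1$ is \emph{directed} if $e_iAe_j$ is $0$ for $i>j$ and $\Bbbk$ for $i=j$. Then $\gldim A<\infty$, by induction on $j$, since the radical of $Ae_j$ involves only simple modules of smaller index.

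\section{Standard Koszul algebras and $T$-Koszul algebras}

As in \cite{Mad2}, we call $\L$ \emph{standard Koszul} if it has the following two properties. First, there is an exact duality $(-)^\circ$ on $\gr \L$ with $(S_i \gsh v)^\circ \simeq S_i \gsh{-v}$ for all $i$ and $v$. This gives $\Delta_i^\circ \simeq \nabla_i$. Second, the minimal graded projective resolution of each $\Delta_j$ is \emph{linear}, meaning that its $n$th term is generated in degree $n$.

The generalized notion of Koszulity allows a degree zero part that is not semi-simple.

\begin{defin2}[{\cite[Definition 4.1.1]{Mad1}}]
Let $A=\bigoplus_{n \geq 0} A_n$ be a finite dimensional graded algebra and $T$ a graded module concentrated in degree $0$. Then $A$ is \emph{Koszul with respect to $T$} if $\gldim A_0<\infty$, the $A_0$-module $T$ is tilting, and $\Ext^n_{\gr A}(T,T \gsh m)=0$ for $n \neq m$.
\end{defin2}

The only tilting module we shall meet is the regular module $A_0$.

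\section{Height functions}

A \emph{height function} is a map $h \colon \{1,\ldots,r\} \to \Z_{\geq 0}$. Madsen's condition on $h$ is
\begin{equation}
e_i(\Delta_j)_l=0 \quad \text{unless } l=h(j)-h(i). \tag{H}
\end{equation}
Applying the duality turns it into
\begin{equation}
e_i(\nabla_j)_l=0 \quad \text{unless } l=h(i)-h(j). \tag{H$^\circ$}
\end{equation}

\begin{lem}\label{key}
Assume {\rm (H$^\circ$)}. If $v \neq h(i)-h(j)$, then $\Ext^\ast_{\gr \L}(\Delta_j,S_i \gsh v)=0$.
\end{lem}

\begin{proof}
Fix $j$ and use induction on $i$. Consider the exact sequence
$$0 \to S_i \gsh v \to \nabla_i \gsh v \to C \to 0.$$
Since $(i,v) \neq (j,0)$, the functor $\Ext^\ast_{\gr \L}(\Delta_j,-)$ vanishes on the middle term by (Q2). By (Q1) and (H$^\circ$), each composition factor of $C$ is of the form $S_a \gsh{v+h(a)-h(i)}$ with $a<i$. As $v+h(a)-h(i) \neq h(a)-h(j)$, the functor vanishes on these factors by induction. Hence it vanishes on $C$, and so on $S_i \gsh v$.
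\end{proof}

The \emph{$\Delta$-grading} $\L=\bigoplus_m \L_{[m]}$ is defined by placing
$$e_i \L_l e_j \quad \text{in degree} \quad \tfrac12 \bigl(l+h(i)-h(j)\bigr).$$
These degrees add under multiplication, so we have an algebra grading, for the moment by $\frac12 \Z$. Modules can be regraded in the same way. Fix $j$, and for $M$ in $\gr \L$ place
\begin{equation}\label{regrade}
e_i M_l \quad \text{in degree} \quad \tfrac12 \bigl(l+h(i)-h(j)\bigr).
\end{equation}
Then $M$ becomes a graded module for the $\Delta$-grading, and maps of degree $0$ remain of degree $0$.

\section{Koszulity with respect to $\Delta$}

\begin{thm}\label{main}
Let $\L$ be standard Koszul and let $h$ satisfy {\rm (H)}. Then the $\Delta$-grading is a grading by non-negative integers, and in this grading $\L$ is Koszul with respect to $\L_{[0]} \simeq \Delta$.
\end{thm}

\begin{proof}
Fix $j$, and let $P_i \gsh v$ be a summand of the $n$th term of the minimal graded projective resolution of $\Delta_j$. Then $\Ext^n_{\gr \L}(\Delta_j,S_i \gsh v) \neq 0$, so $v=h(i)-h(j)$ by Lemma \ref{key}. Regrade the resolution by \eqref{regrade}. The generator of $P_i \gsh v$ now has degree $\frac12(v+h(i)-h(j))=v$, and $v=n$ by linearity. The module $\Delta_j$ now lies in degree $0$, by (H). Summing over $j$, we get an exact sequence for the $\Delta$-grading
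\begin{equation}\label{res}
\cdots \to P^2 \to P^1 \to P^0=\L \to \Delta \to 0,
\end{equation}
where $P^n$ is a sum of summands of $\L \gsh n$ and $\Delta$ is concentrated in degree $0$.

Suppose $\L_{[m]} \neq 0$ and $m \neq 0$. Then $P^1$ is non-zero in degree $m$ by exactness, so $\L_{[m-1]} \neq 0$. Since $\L$ is finite dimensional, this descent must stop, and it can only stop at $0$. Thus all degrees occurring in $\L$ are non-negative integers.

It follows that $P^1$ is zero in degree $0$, so \eqref{res} gives $\Delta \simeq \L/\L_{[\geq 1]}=\L_{[0]}$. In particular $\Delta$ is a tilting $\L_{[0]}$-module. Moreover $e_i \L_{[0]} e_j \simeq e_i \Delta_j$, so $\L_{[0]}$ is directed by (Q1) and has finite global dimension. Finally, for $n \neq m$ we have $\Hom_{\gr \L}(P^n,\Delta \gsh m)=0$, and therefore $\Ext^n_{\gr \L}(\Delta,\Delta \gsh m)=0$.
\end{proof}

\begin{rem}\label{nodual}
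The duality served only to supply (H$^\circ$). So the theorem, and the corollary below, hold for every graded quasi-hereditary algebra as in section 1 that satisfies (H) and (H$^\circ$) and whose standard modules have linear resolutions.
\end{rem}

From now on $\L$ has the $\Delta$-grading, and $\G=[\Ext^\ast_\L(\Delta,\Delta)]^{\op}$ has the $\Ext$-grading. Let $\mathcal F(\Delta) \subseteq \gr \L$ consist of the modules filtered by shifts of standard modules. A bounded complex of finitely generated graded projective modules is \emph{linear} if, for all $n \in \Z$, its term in cohomological degree $-n$ is generated in degree $n$. Let $\mathcal L^b(\G)$ be the category of linear complexes over $\G$.

Madsen obtains the next statement \cite[Corollary 4.3]{Mad2} by combining the theorem with the general results of \cite{Mad1}. We give instead the usual tilting argument for Koszul duality, compare \cite{BGS} \cite{Kel} and \cite[Section 3]{Mad1}. No differential graded algebra is needed, thanks to the well-known absence of homotopies between linear complexes (see \cite{MOS}).

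\begin{cor}\label{dual}
Under the hypotheses of Theorem \ref{main}, there is a triangle equivalence $G \colon \D(\gr \L) \to \D(\gr \G)$ that restricts to an equivalence $\mathcal F(\Delta) \to \mathcal L^b(\G)$. Moreover $\L \cong [\Ext^\ast_\G(D\Delta,D\Delta)]^{\op}$, and this isomorphism identifies the $\Delta$-grading with the $\Ext$-grading.
\end{cor}

\begin{proof}
Let $P$ be the resolution \eqref{res}. It is a linear complex, bounded by (Q3). The functor $\sigma=\gsh 1[1]$ preserves linear complexes. A homotopy between linear complexes maps a module generated in degree $n$ to one generated in degree $n+1$, so it is zero. Hence $\G_m=\Ext^m_{\gr \L}(\Delta,\Delta \gsh m)$ is the space of chain maps $P \to \sigma^m P$. For a bounded complex $M$ over $\gr \L$, put
$$GM=\bigoplus_{n \in \Z} \Hom^\bullet_{\gr \L}(\sigma^{-n}P,M),$$
with the $n$th summand in internal degree $n$. Precomposition makes $GM$ a bounded complex over $\gr \G$. This defines a triangle functor $G \colon \D(\gr \L) \to \D(\gr \G)$, with natural isomorphisms
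\begin{equation}\label{G}
G(\sigma M) \simeq (GM) \gsh{-1}, \qquad (H^p GM)_n \simeq \Hom_{\D}(\Delta,M \gsh n[n+p]).
\end{equation}

By the theorem and \eqref{G}, we have $G\Delta \simeq \G$. The map
$$\Hom_{\D}(\sigma^a \Delta,\sigma^b \Delta[p]) \to \Hom_{\D}(\G \gsh{-a},\G \gsh{-b}[p])$$
induced by $G$ is bijective: both sides vanish for $p \neq 0$, and for $p=0$ it is the identity of $\G_{b-a}$. By (Q1) and induction, the triangulated subcategory generated by the $\Delta_i \gsh n$ contains all simple modules, so it is $\D(\gr \L)$. Hence $G$ is fully faithful, by the five lemma. By (Q3), the algebra $\G$ is finite dimensional and directed. Therefore its indecomposable graded projective modules $(G\Delta_i) \gsh n$ generate $\D(\gr \G)$, and $G$ is an equivalence.

The objects $G(\Delta_i \gsh n) \simeq (G\Delta_i) \gsh{-n}[-n]$ are the indecomposable linear complexes with a single non-zero term. Every linear complex is an iterated extension of these, by truncation. An extension of two linear complexes $X$ and $Y$ is the cone of a chain map $Y[-1] \to X$, so it is again linear. As there are no homotopies, $\mathcal L^b(\G)$ is a full subcategory of $\D(\gr \G)$. Since $\mathcal F(\Delta)$ is the extension closure of the $\Delta_i \gsh n$, the functor $G$ restricts as claimed.

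Finally, the module $D\L$ is injective and $\Hom_{\gr \L}(M,D\L \gsh n) \simeq D(M_n)$ for $M$ in $\gr \L$. So \eqref{G} gives $G(D\L) \simeq D\Delta$, concentrated in degree $0$. It also gives $G \circ \gsh{-1} \simeq \sigma \circ G$, whence
$$\Hom_{\D}(D\Delta,D\Delta \gsh m[n]) \simeq \Hom_{\D}(D\L,D\L \gsh{-m}[n-m]).$$
The right side is zero for $n \neq m$. Because $G$ intertwines $\gsh{-1}$ with $\sigma$, we get isomorphisms of graded algebras
$$\Ext^\ast_\G(D\Delta,D\Delta)=\bigoplus_n \Hom_{\D}(D\Delta,\sigma^n D\Delta) \cong \bigoplus_n \Hom_{\gr \L}(D\L,D\L \gsh{-n}) \cong \L^{\op}. \qedhere$$
\end{proof}

We close with a family of algebras that falls under Remark \ref{nodual}.

\begin{example}
Take the quiver with $p \geq 1$ arrows $1 \to 2$ and $q \geq 1$ arrows $2 \to 1$. Let $\L$ be its path algebra modulo all paths $2 \to 1 \to 2$, graded by path length. Then $\Delta_1=\nabla_1=S_1$ and $\Delta_2=P_2$, and
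$$\operatorname{rad} \Delta_2 \simeq (S_1 \gsh 1)^q, \qquad \nabla_2/S_2 \simeq (S_1 \gsh{-1})^p.$$
So $h(i)=i$ satisfies (H) and (H$^\circ$). The exact sequence
$$0 \to (P_2 \gsh 1)^p \to P_1 \to \Delta_1 \to 0$$
shows that $\L$ is quasi-hereditary and that its standard modules have linear resolutions. Hence $\L$ is Koszul with respect to $\Delta$ when the arrows $1 \to 2$ have degree $1$ and the arrows $2 \to 1$ have degree $0$. Here $\G$ is the path algebra of $p+q$ parallel arrows, $p$ of degree $1$ and $q$ of degree $0$. The case $p=q=2$ is the last example in \cite{Mad2}. For $p \neq q$ there is no duality, since $\Ext^1_\L(S_1,S_2)$ and $\Ext^1_\L(S_2,S_1)$ have different dimensions.
\end{example}

\end{document}
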